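# Compressed suffix trees in deterministic linear time, by streaming the suffix array

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munro, Navarro and Nekrich proved that the compressed suffix array and compressed suffix tree of a text of length n over an alphabet of size σ can be built in O(n) deterministic time and O(n log σ) bits. We give a short, elementary proof. We show that the ordinary suffix array and LCP array can be output from left to right within these bounds, although they are too large to store. The index is then written by simple scans. The only string algorithm used as a black box is textbook linear-time suffix sorting, in its usual linear number of words.

## 1. Introduction

### The theorem

Let T[0..n) be a text over the alphabet [0,σ), where 2 ≤ σ ≤ n. Its last symbol, the *terminator*, occurs nowhere else. We do not require the terminator to be the smallest symbol. We use the word RAM with Θ(log n)-bit words. All algorithms are deterministic and all bounds are worst-case.

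Write S_i for the suffix starting at position i. We use the following standard objects.

- The suffix array SA[0..n) lists the positions in *suffix order*, that is, by increasing S_i.
- LCP[r] is the length of the longest common prefix of the suffixes at SA[r−1] and SA[r], with LCP[0] = 0. The permuted array is PLCP[SA[r]] = LCP[r].
- The Burrows–Wheeler transform (BWT) is B[r] = T[(SA[r]−1) mod n].
- The permutation LF is defined by SA[LF(r)] = (SA[r]−1) mod n, and Ψ is its inverse.
- C[c] is the number of symbols in T that are smaller than c.

**Theorem 1** (Munro, Navarro and Nekrich [1]). *The following can be built in O(n) time using O(n log σ) bits in total.*

*(a) The compressed suffix array (CSA). It consists of B, C, constant-time LF and Ψ, and samples of SA and SA⁻¹ at every s-th text position, for any given s = Ω(log_σ n).*

*(b) The 2n-bit encoding of PLCP.*

*(c) The shape of the suffix tree, as at most 4n balanced parentheses with constant-time navigation.*

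Parts (a)–(c) together form Sadakane's compressed suffix tree (CST) [2].

### Previous results

Within O(n log σ) bits, Hon, Sadakane and Sung [3] built the CSA in O(n log log σ) time and the CST in O(n log^ε n) time. Belazzougui [4] built both in randomized linear time. The best deterministic results come from three approaches.

1. **Munro, Navarro and Nekrich [1]** build the BWT with a dynamic sequence that supports batches of rank queries and insertions. This needs list labelling and succinct SB-trees. Their tree shape uses deterministic dictionaries and reporting of the distinct symbols in a range. Their PLCP construction uses indexes of both T and its reverse, a classification of Weiner links, and a scheduler that batches queries.

2. **Belazzougui, Cunial, Kärkkäinen and Mäkinen [5]** independently build the BWT in deterministic linear time, using a recursion on block length and a new partial-rank structure. They build the CST through a bidirectional index, in randomized time.

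3. **Kempa and Kociumaka [6, 7, 8]** use string synchronizing sets and prefix rank and select structures. They design different indexes with CSA and CST functionality and build them in O(n·min(1, log σ/√log n)) time. This is sublinear for small alphabets, a bound we do not attempt to match.

Given the BWT, Prezza and Rosone [9] build (b) and (c) in less working space, but in superlinear time.

### What is new

We give a new proof of Theorem 1, for all 2 ≤ σ ≤ n, through the following statement. To my knowledge it has not been recorded before.

**Theorem 2.** *The pairs (SA[r], LCP[r]) can be output in the order r = 0, 1, …, n−1 in O(n) total time, using O(n log σ) bits.*

Let ℓ = Θ(log_σ n), so that the space budget is O(n/ℓ) words. We cut the suffix array into O(ℓ) blocks according to the first ℓ symbols of each suffix. With so few blocks, we can afford to parse the whole packed text afresh for each one.

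The key observation is that *each block supplies its own parse*. Whether a position belongs to the block depends only on the next few symbols, so cutting the text at such positions treats equal substrings equally. One ordinary suffix sort of the parsed text then sorts these positions. A block can be too large only because of periodic runs. We therefore sort just one position per run and recover the others by stepping backwards.

The proof of Theorem 2 uses arrays, stacks and lookup tables. It has no rank or select queries, no merging of BWTs, no dictionaries, no synchronizing set and no index of the reversed text.

### Borrowed ideas

Producing SA block by block is due to Kärkkäinen [10]. Lemma 3 is a variant of prefix-free parsing [11]. Its bound is also known for arbitrary sets of positions, by heavier methods [12] that we do not use. Lemma 5 is a form of induced sorting [13], close to the treatment of repetitions in [6, 14].

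Section 4 is the sparse PLCP method [15, 16] with word-packed comparisons. Small stacks for the tree shape go back to [17]. The encoding of Ψ and LF is the Elias–Fano code, in the spirit of [18, 19]. All of these steps are proved below.

### Results used without proof

- **(F1)** The suffix array of a string of length m over [0,m) can be computed in O(m) time and O(m) words [20].
- **(F2)** A given sequence of m bits can be preprocessed in O(m) time and O(m) bits for constant-time rank and select [21]. If it is a balanced parentheses sequence, the same holds for the usual tree navigation operations [22].

Fact (F2) serves only to add query support to finished bit vectors in Section 5.

## 2. Conventions

Pad T on the right with copies of a new symbol σ. Two distinct suffixes differ no later than the terminator of the shorter one. Padding therefore changes neither their order nor their longest common prefix. A *position* always means an integer in [0,n).

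Put

  b = ⌈log₂(σ+1)⌉ and ℓ = max(1, ⌊(log₂ n)/(6b)⌋).

Then ℓ = Θ(log_σ n), so **O(n/ℓ) words are O(n log σ) bits**.

Store T and 3ℓ padding symbols with b bits per symbol. A substring of length at most 3ℓ can then be read as an integer in O(1) time. For strings of equal length, integer order is lexicographic order. We call a string of length ℓ a *gram*, and write G_i = T[i..i+ℓ).

## 3. Streaming the suffix array

If log₂ n < 6b, then O(n) words fit in the budget, and (F1) computes all of SA. So assume in this section that log₂ n ≥ 6b.

A string of length at most 3ℓ is now an integer below √n. A table indexed by such strings, with O(ℓ²) work per entry, costs O(ℓ²√n) = O(n/ℓ) time and words. We call such a table *small*.

### 3.1 Sorting a locally defined set

**Lemma 3.** *Let F be a set of strings of length 2ℓ, given by a membership table. Let P be the set of positions i with T[i..i+2ℓ) ∈ F. Then P can be listed in suffix order in O(n/ℓ + |P|) time and words.*

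*Proof.* For a string W of length 3ℓ, let f(W) be the least d ∈ [1,ℓ) with W[d..d+2ℓ) ∈ F. If there is no such d, let f(W) = ℓ. Store f in a small table. Walk through the text by setting

  i₀ = 0,  R[t] = T[i_t..i_t+3ℓ),  i_{t+1} = i_t + f(R[t]),

and stop at the first m with i_m ≥ n.

The walk never jumps over an element of P, so it visits all of P. Each visited position other than 0 lies in P or is reached by a step of length ℓ. No step is longer than ℓ. Hence

  n/ℓ ≤ m ≤ 1 + |P| + n/ℓ.

View R[0..m) as a string whose letters are integers below √n ≤ m. Sort its suffixes by (F1).

We claim that, for t ≠ u, the suffixes R[t..] and R[u..] compare in the same way as the text suffixes at i_t and i_u. If R[t] ≠ R[u], these two windows decide both comparisons.

Suppose instead that R[t] = R[u]. Neither window contains the terminator, since it is unique and i_t ≠ i_u. So t+1 and u+1 are both less than m. The steps from i_t and i_u have the same length f(R[t]) and pass over the same symbols. Both comparisons therefore reduce to those for t+1 and u+1. The claim follows by downward induction on max(t,u).

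Finally, scan the suffix array of R and report those i_t that lie in P. ∎

### 3.2 The occurrences of one gram

Fix a gram w. Let p = p(w) ∈ [1,ℓ] be its smallest period, that is, the least p ≥ 1 with w[x] = w[x+p] for all 0 ≤ x < ℓ−p.

An *occurrence* of w is a position i with G_i = w. It is an *anchor* if G_{i+p} ≠ w. The last occurrence of w is always an anchor, because a gram that starts in the padding equals no gram that starts in T.

**Lemma 4.** *Every gram has at most 2n/ℓ + 1 anchors.*

*Proof.* Let i < j be occurrences of w with j−i ≤ ℓ/2. Then j−i is a period of w, so p ≤ j−i. Take any x ∈ [i, i+ℓ).

- If x < j, then x+p < i+ℓ. So x and x+p both lie in the occurrence at i.
- If x ≥ j, then x+p < j+ℓ. So both lie in the occurrence at j.

In either case T[x] = T[x+p]. Thus G_{i+p} = w, and i is not an anchor. Anchors of w are therefore more than ℓ/2 apart. ∎

**Lemma 5.** *Given the anchors of w in suffix order, all occurrences of w can be output in suffix order. This takes time linear in the number of occurrences and O(n/ℓ) words.*

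*Proof.* For an occurrence i, let e = i+kp be the first anchor among i, i+p, i+2p, …. Call k the *level* of i. Call i *low* if G_{e+p} < w, and *high* if G_{e+p} > w.

Since p ≤ ℓ, two suffixes can be compared by comparing their grams at offsets 0, p, 2p, … until these differ. For an occurrence of level k, this sequence of grams begins with exactly k+1 copies of w. The next gram is smaller than w if the occurrence is low, and larger if it is high.

Let L_k and H_k list the low and the high occurrences of level k, each in suffix order. By the previous paragraph, the order of all occurrences is

  L₀, L₁, L₂, …, followed by …, H₂, H₁, H₀.

We get L₀ and H₀ by splitting the given list of anchors. To get L_{k+1} from L_k, replace each entry i by i−p if i−p is an occurrence of w, and delete it otherwise. The result is still sorted, because every surviving suffix gains the same prefix w[0..p). The same rule turns H_k into H_{k+1}. Each step takes time linear in the current list, and lists never grow.

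Output the lists L_k as they are generated.

The lists H_k are needed in the opposite order, so first generate them without output until the list is empty. Whenever an entry of H_k is deleted, push its value, its index in H_k, and k onto a stack. Then undo the steps one at a time, outputting each recovered list. To recover H_k, add p to every entry of H_{k+1} and merge in the deleted entries at their recorded indices. These entries are on top of the stack, ordered by index, so this takes O(|H_k|) time.

Every occurrence belongs to exactly one list, which gives the time bound. The current list and the stack hold at most one item per anchor, so Lemma 4 gives the space bound. ∎

*Example.* Take T = `aaaabaaa$` with `$` smallest, and w = `aa`, so p = 1. The anchors are 6 (low) and 2 (high). The output is L₀ = (6), L₁ = (5), H₂ = (0), H₁ = (1), H₀ = (2).

### 3.3 The algorithm

1. Store p(w) for all grams in a small table. Scan T once and count the anchors of each gram.
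2. Go through the grams in increasing order and cut them into consecutive *groups*. Close a group as soon as it has at least n/ℓ anchors.
3. For each group, in increasing order:
   - List its anchors in suffix order, by Lemma 3.
   - The anchors of each gram are consecutive in this list. Apply Lemma 5 to each of these sublists in turn.

Lemma 3 applies because "i is an anchor of a gram in this group" is a property of T[i..i+2ℓ). Explicitly, F consists of the strings V of length 2ℓ such that w = V[0..ℓ) is in the group and V[p(w)..p(w)+ℓ) ≠ w. Its membership table is small.

**Correctness.** Every gram that occurs has an anchor, so every position is output exactly once. Grams are handled in increasing order, and the occurrences of each are output in suffix order. The output is therefore SA.

**Cost.** There are at most n anchors in total, so there are at most ℓ+1 groups. By Lemma 4, each group has at most 3n/ℓ + 1 anchors. Each call to Lemma 3 thus takes O(n/ℓ) time and words, and these calls take O(n) time together. The calls to Lemma 5 also take O(n) time together, as do steps 1 and 2. Space is reused between calls.

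Hence **SA can be streamed in O(n) time and O(n/ℓ) words.**

## 4. Streaming the LCP array

From now on σ is again arbitrary. Precompute the position of the highest set bit of every ℓb-bit number. This table has at most max(n^{1/6}, 2σ) = O(n/ℓ) entries. One XOR and one lookup then find the first mismatch between two grams.

Let Φ(SA[r]) = SA[r−1] for r ≥ 1, and put

  E(i) = i + PLCP[i].

**Lemma 6** ([15]). *We have 0 ≤ E(0) ≤ E(1) ≤ … ≤ E(n−1) < n.*

*Proof.* A common prefix of two distinct suffixes does not contain the terminator, so E(i) < n.

Let i < n−1 and h = PLCP[i]. We must show that PLCP[i+1] ≥ h−1, which is trivial if h = 0. Otherwise let j = Φ(i). Then S_{j+1} < S_{i+1}, and these two suffixes share h−1 symbols. The suffix immediately preceding S_{i+1} in suffix order is S_{j+1} or lies between the two. So it shares those symbols as well. ∎

Suppose we know i, Φ(i) and a lower bound e ≤ E(i). We can then find E(i) by comparing the suffixes at i and Φ(i) one gram at a time, starting at offset max(0, e−i). This takes time

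  O(1 + (E(i) − e)/ℓ).  (∗)

For i = SA[0] no comparison is needed, since E(i) = i.

We stream SA twice.

**First pass.** Record Φ(a) for each position a that is a multiple of ℓ. After the pass, compute and store E(0), E(ℓ), E(2ℓ), … in this order. Use 0 as the first lower bound, and each value as the lower bound for the next. By Lemma 6, the costs (∗) telescope to O(n/ℓ). The stored values take O(n/ℓ) words.

**Second pass.** When i = SA[r] arrives, Φ(i) is the previous item of the stream. Let a = ℓ⌊i/ℓ⌋. Compute E(i) from the stored lower bound E(a), and output the pair (i, E(i) − i).

To bound the time, fix a and let a′ = min(a+ℓ, n−1). At most ℓ positions i use this a, and each has E(i) ≤ E(a′). By (∗), together they cost O(ℓ + E(a′) − E(a)). The sum over all a telescopes to O(n).

This proves Theorem 2. ∎

## 5. From the stream to the index

We now prove Theorem 1, using a constant number of passes of Theorem 2.

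### 5.1 The PLCP encoding

The encoding of [2] is the vector of 2n bits with ones at the indices 2i + PLCP[i] = i + E(i). By Lemma 6 these indices increase strictly with i, so one select query recovers PLCP[i].

Start with all zeros, and set bit 2·SA[r] + LCP[r] for each streamed pair. Then apply (F2). This proves (b).

### 5.2 The tree shape

Number the leaves 0, …, n−1 from left to right. Let o_r be the number of internal nodes whose first leaf is r. Let c_r be the number whose last leaf is r. The parentheses sequence is obtained by writing, for r = 0, …, n−1:

  o_r opening parentheses, then "()", then c_r closing parentheses.

There are fewer than n internal nodes. So each of the two sequences of counts fits in 2n bits in unary, and it suffices to produce them.

**Computing c_r.** Set LCP[n] = −1 and start with an empty stack. In step r = 0, …, n−1, let h = LCP[r+1] and do the following.

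1. Pop all entries larger than h, and report their number as c_r.
2. If h ≥ 0 and h is not on top of the stack, push h.

The invariant is this: *before step r, the stack holds in increasing order the string depths of those internal ancestors of leaf r that do not have r in the subtree of their first child.* It holds for r = 0.

For r < n−1, let v be the lowest common ancestor of leaves r and r+1. Its string depth is h.

- The internal ancestors of r below v are exactly the internal nodes whose last leaf is r. Each has at least two children, so each is on the stack. They are exactly the entries popped, so c_r is correct.
- The internal ancestors of r+1 below v have r+1 as their first leaf, so they do not belong on the stack.
- The node v belongs on the stack, because r+1 is not under its first child. Operation 2 ensures that it is there.
- A proper ancestor of v has r and r+1 under the same child, so its status is unchanged.

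Thus the invariant is preserved. For r = n−1, all internal ancestors have last leaf r, and all are popped. There are at most n pushes in total.

**Storing the stack.** The entries are increasing integers in [0,n). Store all entries h with the same quotient ⌊h/ℓ⌋ in one record, consisting of that quotient and an ℓ-bit mask of the remainders. Keep the nonempty records on an ordinary stack, which takes O(n/ℓ) words.

The top entry is given by the highest set bit of the top mask. A push or pop changes one bit and creates or removes at most one record. So every operation takes O(1) time.

**Computing o_r.** Replace every symbol c of T by σ−1−c. The new text still ends with a unique symbol, and its suffix tree is the mirror image of that of T. Run the same procedure on it to get counts c′_r. Then o_r = c′_{n−1−r}, so we read the stored unary sequence backwards.

Writing the parentheses and applying (F2) proves (c).

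### 5.3 The compressed suffix array

As SA[r] arrives, write B[r] = T[(SA[r]−1) mod n]. If s divides SA[r], also do the following:

- mark r in a bit vector;
- append SA[r] to the list of samples;
- store r as the inverse sample of position SA[r].

Apply (F2) to the marks, and compute C by counting. The samples take O(n/ℓ) words, and C takes O(σ log n) = O(n log σ) bits.

It remains to support LF and Ψ. Give row r the key

  x_r = n·B[r] + r,

which is less than nσ. Suffixes are ordered by their first symbol and then by the remaining suffix, and the terminator is unique. Hence LF(r) is the number of keys smaller than x_r. In particular, one scan of B produces LF(0), LF(1), … in order: keep one counter per symbol, initialized from C, and at row r report and then increment the counter of B[r].

Put key x in *bucket* ⌊x/σ⌋. There are n buckets, each holding at most σ keys. During the scan, with q = LF(r):

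- set A[q] = x_r mod σ;
- set bit q + ⌊x_r/σ⌋ of an initially zero vector U of 2n bits.

Thus U lists the bucket sizes in unary, each followed by a zero. Apply (F2) to U. One select query on the zeros gives z(j), the number of keys in buckets before bucket j.

**Ψ.** Let y be the index of the (q+1)-th one of U. The key with q smaller keys is σ(y−q) + A[q]. Therefore

  Ψ(q) = (σ(y−q) + A[q]) mod n.

**LF.** In a second scan, store D[r] = LF(r) − z(⌊x_r/σ⌋). This is the rank of x_r within its bucket, so it lies in [0,σ). Then

  LF(r) = z(⌊x_r/σ⌋) + D[r].

Both formulas take O(1) time to evaluate. The arrays A, D and U take O(n log σ) bits and are built in O(n) time. This proves (a) and completes the proof of Theorem 1. ∎

## 6. Remarks on queries

The BWT, samples, PLCP vector and parentheses are the standard objects that [1] constructs. Any further structure built on top of them is therefore unaffected by the change of proof.

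Section 5.3 already supplies the basic queries. SA[r] takes fewer than s steps of LF, and SA⁻¹[i] takes fewer than s steps of Ψ. Together with C, the functions LF and Ψ give constant-time partial rank and select on B. A backward-search step asks for the number of keys below nc + r, which is a binary search within one bucket of A.

The multilevel form of the CSA, with the O((log_σ n)^ε) access time of Grossi and Vitter [18], also follows. Fix ε > 0 and let t = max(2, ⌈ℓ^ε⌉). Let K be the least integer K ≥ 0 with t^K ≥ ℓ, so K ≤ ⌈1/ε⌉. Let T_k be T cut into blocks of t^k symbols, with the last block padded and each block read as one letter. Its suffix array SA_k orders the suffixes of T that start at multiples of t^k.

For each k < K, the text T_k has a unique last letter and occupies O(n log σ) bits. Its alphabet has size at most n^{1/6}, which is at most its length. So we can build its LF function as above and mark the rows whose positions are multiples of t. We store only SA_K explicitly. It has O(n/ℓ) entries and is read off the stream for T.

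From row r of level k, some number d < t of LF steps leads to the first marked row. If ρ marked rows precede that row, then

  SA_k[r] = t·SA_{k+1}[ρ] + d.

A query therefore takes O(1 + Kt) = O((log_σ n)^ε) time. Since K is constant, the construction still takes O(n) time and O(n log σ) bits.
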